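\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\T}{\ensuremath{\mathcal{T}}}
\newcommand{\MP}{\ensuremath{M_{\mathcal{P}}}}
\newcommand{\GP}{\ensuremath{G_{\mathcal{P}}}}
\newcommand{\Assemble}{\ensuremath{\mathtt{Assemble}}}
\newcommand{\Repair}{\ensuremath{\mathtt{Repair}}}
\newcommand{\incompatible}{\texttt{incompatible}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\title{Compatibility Testing for Phylogenies with Nested Taxa\\ in $O(M \log n)$ Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A phylogeny with nested taxa, or semi-labeled tree, may name its internal nodes as well as its leaves: a leaf \emph{Canis lupus} can lie below a node Canidae, which lies below a node Carnivora. A collection $\P$ of such trees is ancestrally compatible if one tree preserves all of their clusters and ancestor relationships. Deng and Fern\'andez-Baca showed how to test this in $O(\MP \log^2 \MP)$ time, where $\MP$ is the total size of the trees. The fastest known dynamic connectivity structure lowers the cost of their approach to $O(\MP \log \MP (\log\log \MP)^2)$ in expectation. We give a Las Vegas algorithm that takes $O(\MP \log n)$ expected time, where $n \le \MP$ is the number of distinct taxa, whatever the degrees of the input trees. Its main ingredient is a data structure that maintains the connected components of an arbitrary graph with $n$ vertices and $m$ edges, under edge deletions, in $O((m+n)\log n)$ expected total time.
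\end{abstract}

\section{Introduction}

The input to the \emph{ancestral compatibility problem} is a \emph{profile}: a collection $\P = \{\T_1, \dots, \T_k\}$ of rooted trees whose nodes are labeled by taxa. A taxon may occur in several trees, and it may label a leaf in one and an internal node in another. The task is to find a tree on all the taxa that preserves every cluster and every ancestor relationship of every input tree, or to report that there is none. When only leaves are labeled, this is the classical \emph{tree compatibility problem} of Aho et al.\ \cite{Aho81}.

We solve the ancestral compatibility problem in $O(\MP \log n)$ expected time, where $\MP$ is the size of the profile and $n$ is the number of distinct taxa. The algorithm is randomized, but its answer is always correct.

\paragraph{Background.}
Internal labels make it possible to use taxonomies, alongside ordinary phylogenies, as input to a supertree analysis \cite{Page2004}. Daniel and Semple \cite{DanielSemple2004} gave a polynomial-time test for ancestral compatibility. Berry and Semple \cite{BerrySemple2006} gave a faster one, whose running time is quadratic in the node degrees. Deng and Fern\'andez-Baca \cite{DengFB-nested} removed the dependence on degrees and obtained $O(\MP \log^2 \MP)$ time, matching their bound for ordinary phylogenies \cite{DengFB-rooted}. In \cite{DengFB-rooted} they asked whether the gap to linear time can be narrowed.

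Since the work of Henzinger, King, and Warnow \cite{HKW99}, fast compatibility tests have rested on \emph{decremental connectivity}, the problem of maintaining the components of a graph whose edges are deleted one at a time. Deng and Fern\'andez-Baca use the fully dynamic structure of Holm, de Lichtenberg, and Thorup \cite{HDT01}. Faster structures can be substituted, provided that the remaining bookkeeping is done with care. That of Wulff-Nilsen \cite{WN13} gives $O(\MP \log^2 \MP / \log\log \MP)$ deterministic time, and that of Huang et al.\ \cite{HHKPT23} gives $O(\MP \log \MP (\log\log \MP)^2)$ expected time. To our knowledge, the latter is the best bound available for general profiles, even if only leaves are labeled.

More is known for dense inputs. Ordinary binary trees can be tested in $O(\MP + n^2 \log n)$ time \cite{HKW99}. On a graph with $n$ vertices and $m$ edges, the randomized decremental structures of Thorup \cite{Thorup99} and Aamand et al.\ \cite{Aamand23} take total time $O(m \log(n^2/m) + n \operatorname{polylog} n)$ and $O(m + n \log^7 n)$, respectively. Because of their additive terms, none of these bounds improves on \cite{HHKPT23} for sparse inputs, which arise when a typical taxon occurs in only a few trees.

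\paragraph{Our contributions.}
We show that decremental connectivity can be solved in $O((m+n)\log n)$ expected total time on every graph (Theorem~\ref{thm:conn}). For sparse graphs this improves on the bound that follows from \cite{HHKPT23} by a factor of $(\log\log n)^2$. We also reduce ancestral compatibility, in $O(\MP \log n)$ deterministic time, to decremental connectivity in a graph whose only vertices are the $n$ taxa. Together these results give the $O(\MP \log n)$ bound (Theorem~\ref{thm:main}). It is at least a logarithmic factor below that of \cite{DengFB-nested}, and at least a factor of $(\log\log \MP)^2$ below the best bound obtainable by substitution.

The reduction is a reworking of the algorithm of \cite{DengFB-nested}, which descends from \cite{Aho81,DanielSemple2004}. The main novelty is the connectivity structure. It combines several known tools: bounded-depth distance maintenance and interleaved searches \cite{ES81}, ball growing \cite{Awerbuch85}, and clustering around random sources with staggered starting times \cite{MPX13}. It also uses a hierarchy of contracted graphs whose vertices split over time, as Bernstein, Probst, and Wulff-Nilsen \cite{BPW19} do for strong connectivity. Two further arguments bring the total cost down to one logarithm.

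First, we show that a vertex changes its nearest source only $O(1)$ times in expectation per distance value. The analyses of decremental clustering in \cite{BKS12,FG19} give $O(\log n)$ changes per value; our bound is a dynamic counterpart of the fact that exponential shifts produce few near-ties in a static graph \cite{EN17}. Second, we show that connectivity among polynomially many sources can be certified by a small graph that rarely needs to be recomputed. With so many sources, the size of a recursive subproblem falls by a power, rather than by a constant factor, and the costs of the levels form a geometric series.

\paragraph{Contents.}
Section~\ref{sec:prelims} fixes terminology. Section~\ref{sec:graph} defines the taxon graph of a profile, and Section~\ref{sec:test} uses it to test ancestral compatibility. Section~\ref{sec:conn}, which can be read on its own, develops the connectivity structure. Section~\ref{sec:impl} derives the running time of the compatibility test. Section~\ref{sec:discussion} lists what remains open.

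\section{Preliminaries}\label{sec:prelims}

We write $[q]$ for $\{1, \dots, q\}$, and logarithms are binary. Phylogenies have \emph{nodes}, while other graphs have \emph{vertices}. The model of computation is a word RAM with words of logarithmic length and access to random words.

\paragraph{Semi-labeled trees.}
A \emph{semi-labeled tree} $\T = (T,\phi)$ consists of a rooted tree $T$ and a map $\phi$ from a set $L(\T)$ of \emph{taxa}, or \emph{labels}, to $V(T)$, such that every node with fewer than two children receives a label. A node may receive several. The \emph{cluster} $X(u)$ of a node $u$ is the set of labels in the subtree rooted at $u$. We write $\ell <_\T \ell'$ if $\phi(\ell)$ is a proper ancestor of $\phi(\ell')$. The tree is \emph{ordinary} if $\phi$ is a bijection onto the leaves.

Suppose $L(\T') \subseteq L(\T)$. Following \cite{DanielSemple2004}, we say that $\T$ \emph{ancestrally displays} $\T'$ if
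\begin{enumerate}[({A}1)]
\item for every node $u$ of $\T'$ there is a node $y$ of $\T$ with $X(y) \cap L(\T') = X(u)$, and
\item $\ell <_{\T'} \ell'$ implies $\ell <_\T \ell'$.
\end{enumerate}
By (A1), labels on incomparable nodes of $\T'$ are also on incomparable nodes of $\T$.

\paragraph{Profiles and ancestral compatibility.}
Fix a profile $\P = \{\T_1, \dots, \T_k\}$, with $\T_i = (T_i,\phi_i)$. Let $L(\P) = \bigcup_i L(\T_i)$ and $n = |L(\P)|$, and assume $n \ge 2$. The profile is \emph{ancestrally compatible} if some semi-labeled tree ancestrally displays every $\T_i$. Its \emph{size} is
\[
\MP = \sum_{i \in [k]} \bigl(|V(T_i)| + |E(T_i)| + |L(\T_i)|\bigr).
\]
If each node has at most one label, as is assumed in \cite{DengFB-nested}, the last term changes $\MP$ by at most a factor of two. We do not need that assumption.

\paragraph{Dynamic connectivity.}
We use one earlier result as a black box, and apply it only to small or unlikely subproblems.

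\begin{lemma}[Holm et al.\ \cite{HDT01}]\label{lem:HDT}
A graph on $W$ vertices that starts with no edges can be maintained deterministically so that an edge insertion or deletion takes $O(\log^2 W)$ amortized time, and testing whether two vertices are connected takes $O(\log W)$ time.
\end{lemma}

\section{The Taxon Graph}\label{sec:graph}

Give each input node $u$ a \emph{representative} $\rho(u) \in X(u)$. For a leaf, this is one of its labels. For an internal node, it is the representative of one of its children. Node $u$ \emph{owns} a \emph{child link} $\{\rho(u),\rho(v)\}$ for each child $v$, and a \emph{label link} $\{\rho(u),\ell\}$ for each of its labels $\ell$. The \emph{taxon graph} $\GP$ is the multigraph on $L(\P)$ whose edges are these links; some of them are loops. There are at most $\MP$ links. Induction on the height of $u$ gives the following.

\begin{observation}\label{obs:subtree}
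The links owned by the nodes of the subtree rooted at $u$ form a connected graph on $X(u)$.
\end{observation}

\paragraph{Placing taxa and opening nodes.}
Links are deleted from $\GP$ by two operations, \emph{placing} a taxon and \emph{opening} a node. An input node $v$ is \emph{free} if it is a root, or if its parent has been opened and $\rho(v)$ is not connected, in the current graph, to the representative of any sibling of $v$. A taxon is \emph{ready} if every input node that it labels is free. Ready taxa play the role of the semi-universal labels of \cite{DengFB-nested}. The operations obey the following rules.
\begin{itemize}
\item A taxon $\ell$ may be placed once it is ready. This deletes the label link for $\ell$ at every internal node that $\ell$ labels.
\item A free node may be opened if it is a leaf or if it has no unplaced label. This deletes all remaining links that it owns.
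\end{itemize}
A free node stays free, and an operation deletes only links whose owners were already free.

\begin{lemma}\label{lem:state}
After any sequence of operations, the following hold for each node $u$ of each input tree $\T_i$.
\begin{enumerate}[(a)]
\item If $u$ is not free, then no node of its subtree is free, no taxon of $X(u)$ is ready, and $X(u)$ lies in one component.
\item If $u$ is internal and unopened, then the unplaced labels of $u$ and the clusters of all its children lie in one component.
\item If $u$ is free, then no unplaced taxon of $L(\T_i) \setminus X(u)$ is connected to a taxon of $X(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The parent of a free node has been opened, and so is free. Hence no node of the subtree is free, and no taxon of $X(u)$ is ready. All links of the subtree are therefore present, and Observation~\ref{obs:subtree} applies.

(b) No child of $u$ is free, so by (a) the cluster of each child lies in one component. The child links of $u$ and the links for its unplaced labels are present, and they join these clusters and labels.

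(c) Let $\ell \in L(\T_i) \setminus X(u)$ be unplaced. The proper ancestors of $u$ are internal and opened, so $\ell$ labels none of them. Thus there are siblings $v, v'$ such that $X(u) \subseteq X(v)$, $\ell \in X(v')$, and $v$ is free. Their representatives were connected initially and are not connected now. Consider the operation that disconnected them. Before it, neither $v$ nor $v'$ was free, so all links of both subtrees were still present just after it. At that moment $X(v)$ and $X(v')$ lay in two different components, and components never merge.
\end{proof}

\section{Testing Ancestral Compatibility}\label{sec:test}

\Assemble\ (Algorithm~\ref{alg:assemble}) builds its output from the top down. We call an iteration of its \textbf{while} loop a \emph{round}. A round creates a node for each component that contains unplaced taxa, places the taxa that are ready, and opens what it can of the nodes that were free when the round began. If some component neither contains a taxon to be placed nor falls apart, the profile is rejected.

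\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A profile $\P$.}
\KwOut{A tree that ancestrally displays every tree of $\P$, or \incompatible.}
Construct $\GP$, and create a root node $x_0$\;
\While{some taxon is unplaced}{
  Let $\mathcal{C}$ be the family of vertex sets of the components that contain unplaced taxa\;
  Let $F$ be the set of free unopened nodes, and $S$ the set of ready unplaced taxa\;
  \ForEach{$C \in \mathcal{C}$}{
    Create a node $x_C$ with label set $C \cap S$\;
    Make $x_C$ a child of $x_0$ in the first round, and otherwise a child of the node $x_{C'}$ of the previous round with $C \subseteq C'$\;
  }
  Place every taxon in $S$\;
  Open every node in $F$ that is a leaf or has no unplaced label\;
  \If{some $C \in \mathcal{C}$ is disjoint from $S$ and is still connected\label{line:test}}{
    \Return \incompatible\;
  }
}
\Return the tree rooted at $x_0$, with $x_0$ removed if it has only one child\;
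\caption{$\Assemble(\P)$}\label{alg:assemble}
\end{algorithm}

\begin{lemma}\label{lem:isolated}
At the end of each round, no link is incident on a placed taxon.
\end{lemma}

\begin{proof}
Let $\ell \in S$, and consider a link incident on $\ell$, with owner $u$. If $u$ is internal and this is its label link for $\ell$, then placing $\ell$ deletes it. Otherwise, $\ell$ labels a leaf $v$ of the subtree rooted at $u$, and $v$ was free when the round began. If $u \ne v$, then $u$ was already opened. If $u = v$, then $u$ is opened by the end of the round.
\end{proof}

\begin{theorem}\label{thm:correct}
If $\P$ is ancestrally compatible, then $\Assemble(\P)$ returns a semi-labeled tree that ancestrally displays every tree of $\P$. Otherwise, it returns \incompatible. In either case it creates at most $2n$ nodes.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:isolated}, every $C \in \mathcal{C}$ consists of unplaced taxa. If a round passes the test of Line~\ref{line:test}, each set of the next round is a proper subset of a set of this round. The sets $C$ of all rounds are thus distinct, and they form a laminar family. There are at most $2n-1$ of them, so the algorithm terminates.

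(i) Suppose that a tree $\T$ is returned. Then $X(x_C) = C$ for each $C$. By Line~\ref{line:test}, each $x_C$ has a label or at least two children, so $\T$ is semi-labeled.

Let $u$ be a node of $\T_i$. The taxa of $X(u)$ are eventually placed, so by Lemma~\ref{lem:state}(a) there is a first round at whose start $u$ is free. Earlier rounds placed no taxon of $X(u)$ and deleted no link of the subtree of $u$. Hence $X(u) \subseteq C$ for some set $C$ of this round. Lemma~\ref{lem:state}(c) gives $C \cap L(\T_i) = X(u)$, which proves (A1).

Next, let $\ell <_{\T_i} \ell'$, and consider the start of the round that places $\ell$, say at $x_C$. The node $\phi_i(\ell)$ is internal and unopened. By parts (a) and (b) of Lemma~\ref{lem:state}, $\ell' \in C \setminus S$. Thus $\ell <_\T \ell'$, which proves (A2).

(ii) Suppose that a set $C$ causes the algorithm to return \incompatible, although some tree $\T$ ancestrally displays every $\T_i$. Let $z$ be the lowest node of $\T$ with $C \subseteq X(z)$. Call a set of taxa \emph{low} if it is contained in the cluster of a single child of $z$.

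We claim that $X(u)$ is low whenever $X(u)$ meets $C$ and the node $u$, of $\T_i$ say, was not free at the start of the final round. At that time $X(u) \subseteq C$, by Lemma~\ref{lem:state}(a). Let $p$ be the parent of $u$. If $p$ had been opened, then $C$ contains the representative of a sibling of $u$, because $u$ was not free. If $p$ had not been opened, then by Lemma~\ref{lem:state}(b), $C$ contains the representatives of all siblings of $u$ and all unplaced labels of $p$. At least one such taxon exists: if $u$ is an only child then $p$ is labeled, and a labeled internal node is opened in the round that places its last label. In both cases, $C$ contains a taxon of $L(\T_i) \setminus X(u)$. Now let $y$ be the node of $\T$ that (A1) provides for $u$. The cluster $X(y)$ meets $C$ but does not contain it. So $y$ is a proper descendant of $z$, and the claim follows.

Since $C \cap S = \emptyset$, every $\ell \in C$ labels a node that was not free at the start of the round. By the claim, $\{\ell\}$ is low. Consider a link within $C$ that survives the round, and let $u$ be its owner. If $u$ was not free at the start of the round, the link is low by the claim. Otherwise, $u \in F$ was left unopened, so it is internal and has an unplaced label $\ell$, which is in $C$ by Lemma~\ref{lem:state}(b). If the link is a label link, choose $\ell$ to be its label. By (A2), both ends of the link lie at or below the node of $\ell$ in $\T$. As $\{\ell\}$ is low, so is the link.

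The surviving links connect $C$. Hence $C$ is low, contrary to the choice of $z$.
\end{proof}

\section{Maintaining Connected Components}\label{sec:conn}

In this section, $G$ is any simple graph with $n$ vertices and $m$ edges that undergoes edge deletions. We may assume that $n$ exceeds a suitable constant. The plan is to contract sets of vertices that are known to be connected, in such a way that at most half of the edges ever appear in the contracted graph. We then do the same to the contracted graph, and continue until Lemma~\ref{lem:HDT} becomes affordable. Contracted sets must occasionally be broken up, so we need a class of dynamic graphs that allows for this.

\paragraph{Splitting graphs.}
A \emph{splitting graph} is a loopless multigraph $\Gamma$, initially connected, whose vertices have positive integer weights $w(v)$. It undergoes two kinds of \emph{updates}.
\begin{itemize}
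\item A \emph{deletion} removes one edge.
\item A \emph{split} of a vertex $v$ creates a vertex $v'$, which takes over at most half of the weight of $v$ and a listed set of the edges at $v$. The split also inserts zero or more new edges between $v$ and $v'$.
\end{itemize}
We require that two vertices $u,v$ are never joined by more than $w(u)w(v)$ edges. The \emph{weight} $W$ of $\Gamma$ is its total vertex weight, which does not change. Its \emph{size} $\mu$ is the number of edges that are ever present. There are fewer than $W$ splits, and whenever an end of an edge is moved, the weight of its vertex is at least halved. This gives the following bound.

\begin{observation}\label{obs:length}
The descriptions of all the updates have total length $O(\mu \log W + W)$.
\end{observation}

We regard each vertex $v$ as an interval of $w(v)$ \emph{points} of $[W]$. The initial intervals partition $[W]$ in some fixed way, and a split gives $v'$ an initial segment of the interval of $v$. The distance between two points is the distance, counted in edges, between the vertices that contain them. New edges only ever join two parts of one former vertex, so we have the following.

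\begin{observation}\label{obs:monotone}
Take a walk in $\Gamma$ and any earlier time. Replace each vertex of the walk by the vertex that then contained its points, and omit the edges that did not yet exist. The result is a walk at the earlier time. In particular, distances between points never decrease.
\end{observation}

\paragraph{Groupings.}
A \emph{grouping} of $\Gamma$ is a partition of its vertices into \emph{blocks}, maintained online as follows. At first there is one block. When a vertex is split, both parts remain in its block. The only other permitted change is to \emph{detach} a listed subset of a block, making it a block of its own; detaching the empty set or a whole block has no effect. Once an update has been processed, each block must lie within one component of $\Gamma$. A block need not induce a connected subgraph. An edge is \emph{exposed} if its ends are ever in different blocks.

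\begin{lemma}\label{lem:exact}
The grouping whose blocks are the components of $\Gamma$ can be maintained deterministically in $O(\mu \log^3 W + W \log (2W))$ time. It exposes no edge.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:HDT}, keeping a counter for each set of parallel edges and treating a moved edge as a deletion and an insertion. By Observation~\ref{obs:length} and the argument preceding it, there are $O(\mu \log W)$ such operations. An update creates at most one new component. One query, on the ends of the deleted edge or the two parts of the split vertex, tells whether it has done so.

If it has, run two interleaved searches from these two vertices \cite{ES81}, and detach the component whose search ends first. This takes $O(1+e)$ time, where $e$ is the number of edges in the lighter of the two components. An edge is in the lighter component at most $\log W$ times.
\end{proof}

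The \emph{quotient} of $\Gamma$ by a grouping has one vertex for each block, carrying the total weight of the block, and has the edges of $\Gamma$ that join different blocks.

\begin{lemma}\label{lem:quotient}
The quotient is a splitting graph of weight $W$, and its size is the number of exposed edges. Once an update has been processed, it has as many components as $\Gamma$. Its updates can be generated in $O(\mu \log W + W)$ time, plus time linear in the total length of the detached lists.
\end{lemma}

\begin{proof}
The quotient begins as a single vertex. It inherits the bound on parallel edges by summation. Deleting an edge between blocks is a deletion in the quotient, and other updates of $\Gamma$ do not by themselves change it. Since blocks lie within components, the numbers of components agree.

Keep a list of vertices and the total weight for each block. When a set is detached, update these, and scan the edges at the lighter $Y$ of the two resulting blocks. This yields a split of the quotient in which $Y$ is the new vertex. The edges from $Y$ to the other resulting block are the new edges, and the edges from $Y$ to the remaining blocks are the moved ones.

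An end of an edge is scanned at most $\log W$ times. Moreover, $Y$ has at most two isolated vertices: before the current update no block with several vertices had one, and an update can isolate only two. There are fewer than $W$ effective detachments, and the bound follows.
\end{proof}

\paragraph{Regions.}
We now construct a grouping that exposes few edges, for a splitting graph of weight $n$. The work is distributed over a tree of \emph{regions}. When it is created, a region is a block that induces a connected subgraph, and it retains both parts of any of its vertices that is split. It thus induces a splitting graph, of which it keeps its own copy, and its task is to maintain a grouping of that graph. The root region is the whole graph.

A region is \emph{oversized} if its weight exceeds the $15/16$ power of the weight of its parent. It is \emph{basic} if it is oversized or has weight at most $\log^{32} n$. A basic region has no children and uses Lemma~\ref{lem:exact}.

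From here through Lemma~\ref{lem:oversized}, we consider one nonbasic region, with splitting graph $\Gamma$, weight $W$, and size $\mu$. We assume that its updates are fixed independently of its own random choices. Let $K = 2^{h+1}-1$ be the largest integer of this form with $K \le W^{1/8}$, and set
\[
\beta = \frac{1}{64}\sqrt{\frac{\log W}{\log n}}, \qquad
r = 1 + \left\lceil \frac{2\log W}{\beta} \right\rceil, \qquad
R = r + h .
\]
Since $\log^{32} n < W \le n$, we have
\begin{equation}\label{eq:params}
K \ge W^{1/8}/3, \qquad
\log W \le R = O\bigl(\sqrt{\log W \log n}\bigr), \qquad
K^7R^2 = O(W).
\end{equation}

On creation, the region draws $K$ \emph{sources} $s_1, \dots, s_K$ independently and uniformly from its points. Source $s_i$ has \emph{delay} $\sigma_i = \lfloor \log i \rfloor$, so $2^g$ sources have delay $g$, for each $g \in \{0, \dots, h\}$. For a vertex $v$, let $(d,c)$ be the lexicographically least of the pairs
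\[
\bigl(\sigma_i + \dist_\Gamma(s_i,v),\ i\bigr), \qquad i \in [K].
\]
If $d \le R$, then $v$ is \emph{near}, its \emph{key} is $\kappa(v) = (d,c)$, and its \emph{center} is $c$. Otherwise $v$ is \emph{far} and $\kappa(v) = \infty$. A point has the key and center of its vertex. By Observation~\ref{obs:monotone}, the key of a point never decreases. It therefore changes at most $K(R+1)$ times.

The \emph{near graph} is the subgraph of $\Gamma$ induced by the near vertices. It contains all sources. It also contains every shortest path from a vertex with center $i$ to $s_i$, and such a path has at most $R$ edges. Two indices $i,j \in [K]$ are in the same \emph{class} if $s_i$ and $s_j$ are connected in the near graph. By Observation~\ref{obs:monotone}, points that are connected in the near graph were connected in it at all earlier times. Hence classes can break up but never merge.

The \emph{core} of the region consists of the vertices that have not been handed to a child region. Keys and classes always refer to all of $\Gamma$, not just to the core. When an update arrives, the region applies it to $\Gamma$ and forwards it to the child concerned, if there is one, omitting the edges that are not inside that child. Then it runs \Repair\ (Algorithm~\ref{alg:repair}). It also runs \Repair\ on creation, taking $[K]$ as the only former class.

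\begin{algorithm}[t]
\DontPrintSemicolon
Bring the keys up to date\label{line:keys}\;
\While{the core contains a far vertex $v$\label{line:while}}{
  Let $B_j$ be the ball of radius $j$ around $v$ in the subgraph induced by the core\;
  Let $e_j$ count the edges inside $B_j$, and $\partial_j$ the edges from $B_j$ to the rest of the core\;
  Find the least $j \ge 0$ with $\partial_j \le \beta e_j$\label{line:radius}\;
  Detach $B_j$, remove it from the core, and make it a child region\label{line:carve}\;
}
Bring the classes up to date\label{line:classes}\;
\ForEach{former class that has broken into classes $A_1, \dots, A_q$, $q \ge 2$\label{line:foreach}}{
  Let $Q_j$ be the set of core vertices whose center is in $A_j$\;
  Detach all of $Q_1, \dots, Q_q$ except one of maximum weight\label{line:detach}\;
}
\caption{\Repair}\label{alg:repair}
\end{algorithm}

\begin{lemma}\label{lem:region}
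Provided that its children maintain groupings, the region maintains a grouping of $\Gamma$. Apart from the edges exposed inside its children, it exposes at most $\beta\mu$ edges. Line~\ref{line:radius} always finds $j < r$, and Lines~\ref{line:while}--\ref{line:carve} take $O(\mu + W)$ time in total, not counting the work of the children.
\end{lemma}

\begin{proof}
We show that after each call to \Repair, every core vertex is near, and the blocks in the core are the nonempty intersections of the core with the components of the near graph. In particular, no edge joins two blocks of the core. This last property is true on creation and is preserved by an update. So each ball of Line~\ref{line:carve}, being connected, lies in one block and can be detached.

After the \textbf{while} loop, all core vertices are near. A core vertex with center $i$ is connected to $s_i$ in the near graph, and so it was before the update. Its block therefore corresponds to the former class that contains $i$. Thus Lines~\ref{line:foreach}--\ref{line:detach} produce the stated blocks, and they expose no edge. Every block, in the core or in a child, now lies within a component of $\Gamma$.

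Line~\ref{line:carve} exposes $\partial_j \le \beta e_j$ edges. No edge is inside two balls, so the total is at most $\beta\mu$.

Suppose $\partial_j > \beta e_j$ for all $j < r$. Since $e_{j+1} \ge e_j + \partial_j$, we get $e_1 \ge 1$ and $e_r \ge (1+\beta)^{r-1} \ge 2^{\beta(r-1)} \ge W^2$. But $\Gamma$ never has more than $W^2/2$ edges at one time. Hence $j < r$.

The far vertices of the core are among those whose keys have just changed. Breadth-first search finds $B_j$ by scanning only the edges at vertices of $B_j$, and these vertices then leave the core for good. This gives the time bound.
\end{proof}

\paragraph{Keys.}
The purpose of the delays is to make key changes rare.

\begin{lemma}\label{lem:changes}
The key of any fixed point $a$ changes $O(R)$ times in expectation.
\end{lemma}

\begin{proof}
It suffices to show, for each $d \in \{0, \dots, R\}$, that $a$ takes $O(1)$ keys with first coordinate $d$ in expectation. Let $D_t(i)$ be the value of $\sigma_i + \dist(s_i,a)$ after $t$ updates. It is nondecreasing in $t$, and the sequences for different $i$ are independent. Let $b_t(x)$ be the fraction of points within distance $x$ of $a$ at time $t$, and put
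\[
\nu_t(x) = \sum_{i \in [K]} \Pr[D_t(i) \le x] = \sum_{g=0}^{h} 2^g\, b_t(x-g).
\]
Shifting the index of summation gives
\begin{equation}\label{eq:shift}
2\nu_t(d-1) = \sum_{g=1}^{h+1} 2^g\, b_t(d-g) \ \ge\ \nu_t(d) - 1 .
\end{equation}

For an integer $j \ge 0$, let $I_j$ be the set of times $t$ with $j \le \nu_t(d) < j+1$. This set does not depend on the sources. If it is nonempty, let $t'$ and $t''$ be its first and last elements. Suppose $a$ has key $(d,i)$ at some time in $I_j$. Then $D_{t'}(i) \le d$, and $D_{t''}(i') \ge d$ for all $i' \ne i$. By independence and \eqref{eq:shift}, the probability of this is at most
\[
\Pr[D_{t'}(i) \le d] \cdot e^{\,1 - \nu_{t''}(d-1)} \ \le\ \Pr[D_{t'}(i) \le d] \cdot e^{(3-j)/2}.
\]
The sum over $i$ is at most $(j+1)e^{(3-j)/2}$, and the sum of this quantity over all $j$ is a constant.
\end{proof}

Let $\Lambda$ be the sum, over all updates, of the degrees of the vertices whose keys change in that update. In a split, both parts are compared with the key of the original vertex. The vertices that successively hold a given end of an edge are nested intervals, so they have a common point, which is determined by the updates alone. Applying Lemma~\ref{lem:changes} to that point gives
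\begin{equation}\label{eq:Lambda}
\mathrm{E}[\Lambda] = O(\mu R).
\end{equation}

\begin{lemma}\label{lem:keys}
Line~\ref{line:keys} of \Repair\ takes $O(\mu R + W)$ expected time in total.
\end{lemma}

\begin{proof}
Each vertex keeps its sources in order of position, together with the least index among them. A source moves to a new vertex at most $\log W$ times. Spending $O(K)$ time per move maintains this information in $O(K^2 \log W + W) = O(W)$ total time.

Write $(d,i)+1$ for $(d+1,i)$. The key of a near vertex $v$ is the least of the pairs $(\sigma_i,i)$, for sources $s_i$ in $v$, and the pairs $\kappa(u)+1$, for edges $uv$. A source or edge that attains this minimum \emph{supports} $v$. We store the number of supports of each near vertex.

An update is handled in two passes. For the first pass, keep the old keys, giving both parts of a split vertex the same one, and adjust the counts in time linear in the length of the update. Then, while some near vertex has no support, \emph{invalidate} it and withdraw the support that its edges give to its neighbors.

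The invalidated vertices are exactly those whose keys change. Indeed, a near vertex that is not invalidated has a chain of supports leading to a source, so its key has not increased. Conversely, suppose that $v$ keeps its key $(d,i)$. Then either $v$ contains $s_i$ and $\sigma_i = d$, or $v$ has a neighbor $u$ whose new key is $(d-1,i)$. The old keys satisfy $\kappa(v) \le \kappa(u)+1$ on every edge, new edges included, and keys do not decrease. So the old key of $u$ was also $(d-1,i)$. By induction on $d$, vertex $v$ never loses all its support.

The second pass gives each invalidated vertex the best candidate key offered by its sources and its near neighbors that were not invalidated. It then runs Dijkstra's algorithm on the invalidated vertices, discarding candidates whose first coordinate exceeds $R$, and recounts the supports. Vertices that receive no key become far. It is enough to process vertices in order of first coordinate, so the priority queue can be an array of $R+1$ buckets. As $R = O(\log n)$, a bit vector of the nonempty buckets fits in $O(1)$ words. With one lookup table of size $O(n)$, shared by all regions, each queue operation takes constant time. The initial keys are computed in the same way, in $O(\mu + W)$ time.

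Both passes spend $O(1+\deg v)$ time on each vertex $v$ whose key changes. If such a vertex is isolated, it is one of the two vertices directly involved in the update. By Observation~\ref{obs:length}, the total time is $O(\Lambda + \mu \log W + W)$. Now apply \eqref{eq:params} and \eqref{eq:Lambda}.
\end{proof}

\paragraph{Classes.}
For distinct $i,j \in [K]$, we keep a list $E_{ij} = E_{ji}$ of the edges whose ends are near and have centers $i$ and $j$. The lists undergo $O(\Lambda + \mu)$ insertions and removals, each taking constant time. Let $Z$ be the graph on $[K]$ that joins $i$ to $j$ if $E_{ij} \ne \emptyset$ or if $s_i$ has center $j$. Adjacent indices of $Z$ are in the same class. Conversely, the centers along a path from $s_i$ to $s_j$ in the near graph give a walk from $i$ to $j$ in $Z$. So the classes are the components of $Z$.

These components can be found in $O(K^2)$ time, but $Z$ may change too often for us to do so after every change. We use a more stable subgraph instead. A list becomes \emph{heavy} when its length reaches $K^2$, and it remains heavy until it is empty. In addition, some edges of $\Gamma$ will be \emph{marked}; a mark is never removed. Let $H$ be the subgraph of $Z$ that joins $i$ to $j$ if
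\begin{enumerate}[(H1)]
\item $s_i$ has center $j$, or
\item $E_{ij}$ is heavy, or
\item $E_{ij}$ contains a marked edge.
\end{enumerate}

\begin{lemma}\label{lem:classes}
Lines~\ref{line:classes}--\ref{line:detach} of \Repair\ take $O(\mu R + W)$ expected time in total.
\end{lemma}

\begin{proof}
We maintain the invariant that the components of $H$ are the classes. An \emph{alarm} is raised when the region is created, when the key of a source changes, when a heavy list becomes empty, and when a marked edge leaves a list. If an update raises no alarm, then $H$ loses no edge. Since $H \subseteq Z$ and classes never merge, the classes are then unchanged and the invariant persists.

If there has been an alarm, Line~\ref{line:classes} computes the components of $H$. It then \emph{flushes} every nonempty list $E_{ij}$ for which $i$ and $j$ are in different components, meaning that it marks all edges of that list. Afterwards $H$ has the same components as $Z$, and we compute them. If each list records its length and its number of marked edges, all this takes $O(K^2)$ time, plus constant time per newly marked edge.

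We claim that each list $E_{ij}$ is flushed at most $2R+1$ times. Consider its \emph{last} flush. At that time, an edge of $E_{ij}$ and two shortest paths form a walk $P$ from $s_i$ to $s_j$ in the near graph, with at most $2R+1$ edges. Now consider any flush of $E_{ij}$, and the graph $H$ before the marking done in that call. By Observation~\ref{obs:monotone}, the near graph of that time contains a walk from $s_i$ to $s_j$ that uses only edges of $P$. By (H1), the centers of the first and last vertices of this walk are in the components of $i$ and $j$ in $H$, which are distinct. So some edge of $P$ has ends whose centers are in different components of $H$. By (H3) this edge is unmarked, and the same call marks it. Each flush of $E_{ij}$ thus coincides with the marking of a new edge of $P$, which proves the claim.

By (H2), a flushed list is not heavy, so it has fewer than $K^2$ edges. Therefore only $O(K^4R)$ edges are ever marked. A marked edge leaves a list only when it is deleted or the key of one of its ends changes, which happens $O(KR)$ times. Marked edges and sources hence raise $O(K^5R^2)$ alarms, at a total cost of $O(K^7R^2) = O(W)$. Each alarm raised by a heavy list can be charged to at least $K^2$ removals from that list since it became heavy. These alarms cost $O(\Lambda + \mu)$ in total.

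Lines~\ref{line:foreach}--\ref{line:detach} are needed only after an alarm. We keep, for each $i \in [K]$, the list and the total weight of the core vertices with center $i$. Then the lines take $O(K^2)$ time, plus the time to list the detached vertices. At most $K$ of these are isolated, since an isolated near vertex contains a source. Charge each of the others to an end of one of its edges. A detached set has at most half the weight of its former block, so each end is charged at most $\log W$ times.

The total time is $O(\Lambda + \mu \log W + W)$, and \eqref{eq:params} and \eqref{eq:Lambda} complete the proof.
\end{proof}

\paragraph{Halving the size.}
It remains to add up the costs of the regions.

\begin{lemma}\label{lem:oversized}
The probability that the region ever creates an oversized child is at most $1/n$.
\end{lemma}

\begin{proof}
Let $N_t(a)$ be the set of points within distance $r$ of point $a$ at time $t$. It shrinks over time and does not depend on the sources. If $a$ is far, then $N_t(a)$ contains no source, because all delays are at most $h$. By Lemma~\ref{lem:region}, an oversized child therefore yields a set $N_t(a)$ that has more than $W^{15/16}$ points and no source. For each $a$, it is enough to consider the last $t$ for which $|N_t(a)| > W^{15/16}$. By the union bound and \eqref{eq:params}, the probability is at most
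\[
W \exp\bigl(-K W^{-1/16}\bigr) \le n \exp\bigl(-W^{1/16}/3\bigr) \le n \exp\bigl(-(\log^2 n)/3\bigr) \le 1/n . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:halving}
Consider a splitting graph of weight $n$ and size $\mu$, with a fixed sequence of updates. The regions maintain a grouping that always exposes at most $\mu/2$ edges, in $O(\mu \log n + n \log\log n)$ expected total time.
\end{lemma}

\begin{proof}
Write $W_\Delta$ and $\mu_\Delta$ for the weight and size of a region $\Delta$. A nonbasic region at depth $q$ in the tree of regions has $\log W_\Delta \le (15/16)^q \log n$. So the tree has depth $O(\log\log n)$, and Lemmas~\ref{lem:exact} and~\ref{lem:region} show, by induction from the leaves, that we obtain a grouping. Regions of equal depth are disjoint, and $\sqrt{15/16} \le 31/32$. Summing over the nonbasic regions, we get
\begin{equation}\label{eq:sums}
\sum_\Delta \mu_\Delta \sqrt{\frac{\log W_\Delta}{\log n}} \le \mu \sum_{q \ge 0} \Bigl(\frac{31}{32}\Bigr)^q = 32\mu
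\qquad\text{and}\qquad
\sum_\Delta W_\Delta = O(n \log\log n),
\end{equation}
for every outcome of the random choices. By Lemma~\ref{lem:region} and the definition of $\beta$, at most $32\mu/64 = \mu/2$ edges are exposed.

A region never consults its children. Hence, once we condition on the random choices at depths less than $q$, the regions at depth $q$ and their updates are fixed, and the preceding lemmas apply to them. By Observation~\ref{obs:length} and Lemmas~\ref{lem:region}, \ref{lem:keys}, and~\ref{lem:classes}, a nonbasic region $\Delta$ takes conditional expected time
\[
O\bigl(\mu_\Delta \sqrt{\log W_\Delta \log n} + W_\Delta\bigr),
\]
including the time to receive and forward updates. Its oversized children take $O(\mu_\Delta \log^3 n + W_\Delta \log n)$ time together, by Lemma~\ref{lem:exact}. By Lemma~\ref{lem:oversized}, this adds only $O(\mu_\Delta + W_\Delta)$ in expectation. By \eqref{eq:sums}, these bounds sum to $O(\mu \log n + n \log\log n)$.

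The other basic regions are disjoint and have weight at most $\log^{32} n$. By Lemma~\ref{lem:exact}, they take $O(\mu (\log\log n)^3 + n \log\log n)$ time in all.
\end{proof}

\begin{theorem}\label{thm:conn}
Let $G$ be a simple graph with $n \ge 2$ vertices and $m$ edges. Any sequence of edge deletions can be processed online in $O((m+n)\log n)$ expected total time, so that after each deletion we learn whether a component has broken in two and, if so, obtain the vertices of the smaller part. The answers are always correct, and each deletion may depend on the earlier answers.
\end{theorem}

\begin{proof}
We may assume that $G$ is initially connected, by adding fewer than $n$ edges and deleting them at the start. Suppose first that the sequence of deletions is fixed. With unit weights, $G$ is a splitting graph $\Gamma_0$ of weight $n$ and size $m$. Let $J = \lceil 2\log\log n \rceil$. For $0 \le j < J$, apply Lemma~\ref{lem:halving} to $\Gamma_j$ with fresh random choices, and let $\Gamma_{j+1}$ be the quotient. By Lemmas~\ref{lem:quotient} and~\ref{lem:halving}, $\Gamma_j$ is a splitting graph of weight $n$ and size at most $m/2^j$. Apply Lemma~\ref{lem:exact} to $\Gamma_J$.

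The updates of $\Gamma_j$ are determined by the deletions and by the random choices made for $\Gamma_0, \dots, \Gamma_{j-1}$. So Lemma~\ref{lem:halving} holds conditionally on those choices, and the expected total time is
\[
\sum_{j<J} O\Bigl(\frac{m}{2^j}\log n + n \log\log n\Bigr) + O\Bigl(\frac{m}{2^J}\log^3 n + n \log n\Bigr) = O((m+n)\log n).
\]

Once a deletion has been propagated through $\Gamma_0, \dots, \Gamma_J$, all these graphs have the same number of components, and we know that number for $\Gamma_J$. If it has grown, run interleaved searches in $G$ from the ends of the deleted edge until one of them finishes. We store the number of vertices of each component, so we now know which part is smaller, and we can complete the search of that part if necessary. The time is linear in the number of vertices and edges of the smaller part. This sums to $O((m+n)\log n)$.

Finally, the answers are a deterministic function of $G$ and the deletions so far. Choosing deletions in response to the answers therefore creates no dependence on the random choices.
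\end{proof}

\section{Implementation}\label{sec:impl}

We return to \Assemble, with $n$ again the number of taxa. Three things must be maintained: the components of $\GP$, the free nodes, and the operations due in each round.

To maintain the components, discard the loops of $\GP$ and merge parallel links by radix sort, in $O(\MP)$ time. Each edge of the resulting simple graph counts its remaining links, and is deleted from the structure of Theorem~\ref{thm:conn} when its count reaches zero. The expected cost is $O(\MP \log n)$. Each taxon points to a record for its component, and that record points to the output node $x_C$ of the current round. When a component breaks, the taxa of the smaller part get a new record with the same pointer, and we note at $x_C$ that $C$ is no longer connected. A taxon is in the smaller part at most $\log n$ times. We keep the records in a list, from which those of placed taxa are dropped at the end of each round. Creating the output nodes and performing the test of Line~\ref{line:test} then take constant time per node, which is $O(n)$ in all by Theorem~\ref{thm:correct}.

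To detect free nodes, partition the children of each input node into \emph{groups}, according to the components of their representatives. Initially, all children of a node form one group. Each taxon $\ell$ has a list of the nonroot input nodes $v$ with $\rho(v) = \ell$; these lists have total length at most $\MP$. When a component breaks, we traverse the lists of the taxa in the smaller part. Each node encountered is moved from its group to a twin of that group, created when the group is first touched during this traversal. With doubly linked lists, a move takes constant time, so all moves take $O(\MP \log n)$ time. A nonroot node is free exactly when its parent has been opened and it is alone in its group. We test this for the touched groups and their twins after each traversal, and for the children of a node when that node is opened.

Nodes that become free are queued for the next round, and the roots are queued for the first. Each taxon counts the nodes it labels that have not yet been taken from the queue, and each node counts its unplaced labels. A round begins by emptying the queue, and $S$ consists of the taxa whose counts thereby reach zero. The nodes to be opened are the leaves and unlabeled nodes just taken from the queue, together with the internal nodes whose last labels are placed in this round. Thus $F$ is never scanned, and this part of the work takes $O(\MP)$ time overall.

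Adding the three costs and applying Theorem~\ref{thm:correct}, we obtain the main result.

\begin{theorem}\label{thm:main}
Let $\P$ be a profile of semi-labeled trees, of size $\MP$, on $n \ge 2$ taxa. There is a Las Vegas algorithm that decides whether $\P$ is ancestrally compatible, and if so constructs a tree that ancestrally displays every tree of $\P$, in $O(\MP \log n)$ expected time.
\end{theorem}

\begin{corollary}
The compatibility of ordinary rooted phylogenies can be decided, and an ordinary tree displaying them constructed if one exists, in $O(\MP \log n)$ expected time. In particular, the consistency of $m$ rooted triplets on $n$ taxa can be decided in $O(m \log n)$ expected time.
\end{corollary}

\begin{proof}
For ordinary input trees, (A2) is vacuous and (A1) is the usual notion of display. A ready taxon labels only leaves, all of whose proper ancestors have been opened, so it forms a component by itself. It is therefore placed alone on a leaf, and the output is an ordinary tree.
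\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} leaves a factor of $\log n$ between the cost of testing ancestral compatibility and the cost of reading the profile. That factor arises in two places. One is decremental connectivity, for which {\L}\k{a}cki and Sankowski \cite{LS17} conjecture that sublogarithmic amortized time is possible. The other is the regrouping of siblings in Section~\ref{sec:impl}. Both would have to be improved for this approach to go further.

Our bound holds in expectation, and we do not know whether it can be achieved deterministically. The difficulty is that a few deletions can cut off any set of sources that is known in advance. The result is also asymptotic. We chose the constants to simplify the proofs, and with the threshold $\log^{32} n$ every region of a realistic instance would be basic. Whether the method is useful with smaller parameters is a question for experiments.

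\end{document}
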